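\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Conv}{\mathcal C}
\newcommand{\Mod}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title{On the Coulomb control of polygonal linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C25; Secondary 70B15, 78A30}


\begin{abstract}
We solve the problem of Coulomb control of convex configurations,
raised by Khimshiashvili, Panina, and Siersma, for closed linkages
with any number $n$ of bars.  It was previously solved for $n\leq 5$.
For given positive charges at the joints, a linkage has at most one
equilibrium without self-intersections.  This equilibrium is strictly
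convex and is the global minimum of the energy.  Conversely, every
strictly convex configuration is the equilibrium for some positive
charges, which can be chosen to depend smoothly on it.  We also find
how many of the charges must be adjustable.  The answer is $n-3$ for
$n\leq 6$, as a count of dimensions suggests.  For $n\geq 7$ it is
$n-2$, provided that any two consecutive bars make up less than half
of the perimeter.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Picture a ring of $n$ rigid bars, hinged end to end, with a positive
electric charge at each hinge.  The charges repel one another and
push the ring open.  By adjusting them we can change the shape in
which it comes to rest.  Two questions arise.  Do the charges
determine this shape?  And can we steer the ring through all of its
strictly convex shapes by adjusting the charges alone?  The second
question is the problem of \emph{Coulomb control of convex
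configurations} of Khimshiashvili, Panina, and Siersma \cite{kps},
who treated quadrilaterals and the equilateral pentagon.  With
Zolotov \cite{kpsz}, they showed that a pentagon has a unique convex
equilibrium, that this is the global minimum of the energy, and that
two adjustable charges suffice to steer it.  To our knowledge the
problem has remained open for every $n\geq 6$.  We answer both
questions for all $n$ (Theorems \ref{main} and \ref{control}).  The
space of shapes has dimension $n-3$, and the known cases suggest that
$n-3$ adjustable charges should be enough.  We show that this many
charges reach every strictly convex hexagon, but that the pattern
breaks down at $n=7$ (Theorem \ref{number}).

Our proof of uniqueness combines two theorems of rigidity theory.
The expansive motions of Connelly, Demaine, and Rote \cite{cdr}
exclude nonconvex equilibria; this use of them is due to Cantarella,
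Demaine, Iben, and O'Brien \cite{energy}.  At a convex equilibrium
the forces form a stress to which a positivity theorem of Connelly
\cite{connelly} applies.  Following his energy method, we turn this
stress into a certificate of global minimality.  To construct the
charges, we write the equilibrium conditions as one equation for each
bar, discard three redundant equations, and solve the rest as a fixed
point problem.  Finally, the obstruction for $n\geq 7$ comes from
testing an equilibrium against motions which are expansive away from
a single joint.  All of the proofs apply to a large class of
repulsive potentials.

\subsection{Notation}

Throughout, $n\geq 4$ and indices are taken modulo $n$.  A
\emph{linkage} is a list of positive numbers $\ell_1,\dots,\ell_n$,
each less than half of their sum $L$.  A \emph{configuration} in
$\R^d$ is a list $p=(p_1,\dots,p_n)$ of points with
$|p_{i+1}-p_i|=\ell_i$.  Configurations are planar unless we say
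otherwise.  We use the following symbols:
\begin{description}
\item[$t_i$] the unit vector $(p_{i+1}-p_i)/\ell_i$ along the $i$th
side.
\item[$i\nsim j$] the statement that $j\notin\{i-1,i,i+1\}$.  The
pair $\{i,j\}$ is then called a \emph{diagonal}.
\item[$D_{ij}(p)$] the squared distance $|p_i-p_j|^2$.
\item[$u\times v$] the determinant $u_1v_2-u_2v_1$ of $u,v\in\R^2$.
\item[$\Mod$] the space of noncollinear planar configurations, modulo
orientation preserving isometries.
\item[$\Conv$] the open subset of $\Mod$ consisting of strictly
convex, counterclockwise polygons.
\end{description}
A polygon is \emph{simple} if it does not touch or cross itself.  A
vertex $i$ of a simple polygon is \emph{straight} if $t_{i-1}=t_i$,
and is a \emph{corner} otherwise.  \emph{Strictly convex} means
simple, convex, and without straight vertices.  It is classical that
any positive lengths, each less than half of their sum, are the sides
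of a strictly convex polygon inscribed in a circle.  In particular
$\Conv$ is nonempty.

\section{Uniqueness of the Equilibrium}\label{uniq}

\subsection{Preliminaries}

Fix a smooth function $f:(0,\infty)\to\R$ satisfying:
\begin{equation}
f'<0,\qquad f''>0,\qquad\lim_{D\to 0}f(D)=+\infty.
\end{equation}
For charges $q=(q_1,\dots,q_n)$ with all $q_i>0$, the \emph{energy}
of a configuration is:
\begin{equation}
E_q(p)=\sum_{\text{diagonals }\{i,j\}}q_iq_j\,f(D_{ij}(p)).
\end{equation}
It is $+\infty$ if two vertices coincide.  Adjacent pairs are left
out because they contribute a constant.  The Coulomb energy is the
case $f(D)=D^{-1/2}$.  The Riesz energies $f(D)=D^{-s/2}$ with $s>0$
and the logarithmic energy $f(D)=-\log D$ are also allowed.

Suppose the vertices of $p$ are distinct.  The repulsive force on the
$i$th vertex is:
\begin{equation}\label{force}
F_i=\sum_{j\nsim i}w_{ij}(p_i-p_j),\qquad
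w_{ij}:=-2q_iq_jf'(D_{ij}(p))>0.
\end{equation}
A \emph{flex} of $p$ is a list of velocities $v_i\in\R^2$ with
$t_i\cdot(v_{i+1}-v_i)=0$ for all $i$.  We call $p$ an
\emph{equilibrium} for $q$ if the quantity
\begin{equation}\label{work}
-dE_q(v)=\sum_iF_i\cdot v_i
=\sum_{\text{diagonals }\{i,j\}}w_{ij}\,(p_i-p_j)\cdot(v_i-v_j)
\end{equation}
vanishes for every flex $v$.  By linear duality, this holds if and
only if there are real numbers $T_i$, the \emph{tensions} in the
bars, such that:
\begin{equation}\label{balance}
F_i=T_{i-1}t_{i-1}-T_it_i\quad\text{for all $i$}.
\end{equation}
If $p$ is not collinear, the equations $T_{i-1}t_{i-1}=T_it_i$ have
only the zero solution, so the $n$ length constraints have
independent differentials.  Hence $\Mod$ is a manifold of dimension
$n-3$, and the noncollinear equilibria are the critical points of
$E_q$ on it.

Now let $p\in\Conv$.  For $j\nsim i$, the point $p_j$ lies strictly
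inside the angle of the polygon at $p_i$.  Thus there are unique
numbers $\alpha_{ij},\beta_{ij}>0$, depending smoothly on $p$, with:
\begin{equation}\label{coef}
-2f'(D_{ij}(p))\,(p_i-p_j)=\alpha_{ij}t_{i-1}-\beta_{ij}t_i.
\end{equation}
Define linear forms in the charges by:
\begin{equation}
A_i(q)=\sum_{j\nsim i}\alpha_{ij}q_j,\qquad
B_i(q)=\sum_{j\nsim i}\beta_{ij}q_j.
\end{equation}
Then:
\begin{equation}\label{split}
F_i=q_iA_i\,t_{i-1}-q_iB_i\,t_i.
\end{equation}
Since $t_{i-1}$ and $t_i$ are independent, (\ref{balance}) is
equivalent to:
\begin{equation}\label{tension}
q_iB_i=T_i=q_{i+1}A_{i+1}\quad\text{for all $i$}.
\end{equation}
In particular, all tensions in a strictly convex equilibrium are
positive.

We need two results from the literature.

\begin{theorem}[Connelly, Demaine, and Rote
{\cite[Theorem 3]{cdr}}]\label{cdrthm}
A nonconvex simple polygon without straight vertices has a flex $v$
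with $(p_i-p_j)\cdot(v_i-v_j)>0$ for every diagonal $\{i,j\}$.
\end{theorem}

This formulation, with a second proof, appears in \cite{pardon}.

\begin{theorem}[Connelly \cite{connelly}]\label{psd}
Let $p$ be a strictly convex polygon.  Suppose the numbers
$\omega_{ij}=\omega_{ji}$ are positive on sides and nonpositive on
diagonals, and that $\sum_{j\ne i}\omega_{ij}(p_j-p_i)=0$ for all
$i$.  Then $\sum_{i<j}\omega_{ij}(z_i-z_j)^2\geq 0$ for all
$z\in\R^n$.
\end{theorem}

\subsection{Main Result}

Call a configuration \emph{flattened} if it lies on a line and runs
monotonically from one end of a segment to the other and back.  Call
the linkage \emph{admissible} if it has no flattened configuration
with distinct vertices.  A generic linkage has no flattened
configuration at all.  Equilateral linkages are also admissible.

\begin{theorem}\label{main}
For any linkage and any positive charges $q$:
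\begin{itemize}
\item[(1)] Every simple equilibrium is strictly convex.
\item[(2)] If $p$ is a strictly convex equilibrium, then
$E_q(x)>E_q(p)$ for every configuration $x$ in any $\R^d$ which is
not congruent to $p$.  Moreover, $p$ is a nondegenerate critical
point of $E_q$ on $\Mod$.
\item[(3)] If the linkage is admissible, a strictly convex
equilibrium exists.
\end{itemize}
Thus, up to congruence, there is at most one simple equilibrium, and
exactly one if the linkage is admissible.
\end{theorem}

\begin{proof}
We begin with an observation.  Suppose $p$ is a simple convex polygon
with a straight vertex $i$, and let $\nu$ be the outer normal there.
Then $(p_i-p_j)\cdot\nu\geq 0$ for all $j$, with equality for
$j=i\pm1$ but not for every $j$.  Hence:
\begin{equation}\label{outward}
F_i\cdot\nu>0.
\end{equation}

To prove (1), let $p$ be a simple equilibrium.  If it is convex, then
(\ref{balance}) and (\ref{outward}) show that it has no straight
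vertex.  Suppose it is not convex.  Apply Theorem \ref{cdrthm} to the
polygon $p'$ formed by the corners of $p$, and extend the velocities
affinely along each side of $p'$.  For corners $a$ and $b$ write
$h_{ab}=(p_a-p_b)\cdot(v_a-v_b)\geq 0$.  Let $x=\sum\lambda_ap_a$ and
$y=\sum\mu_bp_b$ each be a convex combination of the two ends of a
side of $p'$.  Expanding gives:
\begin{equation}
(x-y)\cdot(v_x-v_y)=\sum_{a,b}\lambda_a\mu_bh_{ab}
-\frac12\sum_{a,b}\lambda_a\lambda_bh_{ab}
-\frac12\sum_{a,b}\mu_a\mu_bh_{ab}.
\end{equation}
The last two sums vanish.  The first is nonnegative, and it vanishes
if $x$ and $y$ lie on the same side of $p'$.  So $v$ is a flex of
$p$, and each diagonal contributes a nonnegative term to
(\ref{work}).  The diagonals of $p'$ contribute positive terms.  This
contradicts equilibrium.

For (2), we may assume $p\in\Conv$.  Put $\omega_{i,i+1}=T_i/\ell_i$
on sides and $\omega_{ij}=-w_{ij}$ on diagonals.  By (\ref{balance})
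and (\ref{tension}), these numbers satisfy the hypotheses of Theorem
\ref{psd}.  Taking the scalar product of
$\sum_j\omega_{ij}(p_j-p_i)=0$ with $p_i$ and summing over $i$ gives
$\sum_{i<j}\omega_{ij}D_{ij}(p)=0$.  Applying Theorem \ref{psd} to
each coordinate of $x$ gives $\sum_{i<j}\omega_{ij}D_{ij}(x)\geq 0$.
Set $\delta_{ij}=D_{ij}(x)-D_{ij}(p)$, which is zero on sides.  Then:
\begin{equation}\label{linear}
\sum_{\text{diagonals}}q_iq_jf'(D_{ij}(p))\,\delta_{ij}
=\frac12\sum_{i<j}\omega_{ij}\delta_{ij}\geq 0.
\end{equation}
For fixed $D>0$, the quotient
\[
\frac{f(D')-f(D)-f'(D)(D'-D)}{(D'-D)^2}
\]
extends to a positive continuous function of $D'\in(0,L^2]$ which
tends to infinity at $0$.  It is therefore bounded below by a
positive constant.  Together with (\ref{linear}), this gives a
$\kappa>0$, independent of $x$, such that:
\begin{equation}\label{growth}
E_q(x)-E_q(p)\geq\kappa\sum_{i<j}\bigl(D_{ij}(x)-D_{ij}(p)\bigr)^2.
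\end{equation}
The right side vanishes only if $x$ is congruent to $p$.  Next take a
smooth path in $\Mod$ through $p$ with velocity $v$.  By
(\ref{growth}), the second derivative of $E_q$ along it is at least
$8\kappa\sum_{i<j}((p_i-p_j)\cdot(v_i-v_j))^2$.  As $p$ is not
collinear, this vanishes only when $v$ is an infinitesimal rigid
motion.  So the Hessian of $E_q$ on $\Mod$ is positive definite at
$p$.

For (3), let $\overline\Conv$ be the closure of $\Conv$ in the
compact space of all planar configurations modulo orientation
preserving isometries.  A member of $\overline\Conv$ has exterior
angles in $[0,\pi]$ with sum $2\pi$.  If one of these equals $\pi$,
then the directions of all the sides lie in a closed half circle, and
since the polygon closes up, it is flattened.  Otherwise it is a
simple convex polygon.

Let $p$ minimize $E_q$ on $\overline\Conv$.  Its energy is finite, so
by admissibility it is simple and convex.  Suppose it has straight
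vertices.  Give each corner velocity zero.  If $i$ is a straight
vertex between the consecutive corners $a$ and $b$, give it velocity
$|p_i-p_a|\,|p_b-p_i|\,\nu$, where $\nu$ is the outer normal.  This
is a flex, so it is tangent to a path in $\Mod$.  The normal speed is
a strictly concave function of position between $p_a$ and $p_b$.
Hence each straight vertex acquires a positive exterior angle at
first order, and the path enters $\Conv$.  By (\ref{outward}) the
energy decreases along it, which is a contradiction.  So $p$ lies in
the open set $\Conv$, and it is an equilibrium.
\end{proof}

\begin{corollary}\label{smooth}
The set $U$ of positive $q$ which have an equilibrium in $\Conv$ is
open, and this equilibrium is a smooth function of $q\in U$.
\end{corollary}

\begin{proof}
The equilibrium is unique and nondegenerate, so the Implicit Function
Theorem applies.
\end{proof}

\subsection{Two Examples}

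Simplicity cannot be dropped from Theorem \ref{main}.  For five equal
bars and five equal charges, the regular pentagram is an equilibrium
by symmetry.

Neither can admissibility be dropped from part (3).  Take the Coulomb
energy and the lengths $1,2,1,2$.  The members of $\Conv$ are the
parallelograms with $D_{13}=D$ and $D_{24}=10-D$, where $1<D<9$.
Such a parallelogram is an equilibrium exactly when:
\begin{equation}
\frac{q_1q_3}{q_2q_4}=\left(\frac D{10-D}\right)^{3/2}.
\end{equation}
So there is no simple equilibrium if $q_1q_3\geq 27q_2q_4$.

\section{A Solution of the Control Problem}\label{ctrl}

\subsection{Notation}

From here on, admissibility is not assumed.  We say that positive
charges $q$ \emph{stabilize} $p\in\Conv$ if $p$ is an equilibrium for
$q$.  By Theorem \ref{main}, $p$ is then the only global minimum of
$E_q$ up to congruence.  A set $J$ of vertices is a \emph{controlling
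set} if the charges outside $J$ can be fixed at positive values in
such a way that every $p\in\Conv$ is stabilized by some choice of
positive charges on $J$.

\subsection{Outline of the Solution}

We first state the answer to the steering question of the
introduction.

\begin{corollary}\label{steer}
For any linkage and any continuous path $\tau\mapsto p(\tau)$ in
$\Conv$, there is a continuous path of positive charges $q(\tau)$,
with $q_1=q_2=1$ throughout, such that $p(\tau)$ is a nondegenerate
global minimum of $E_{q(\tau)}$ and is its only simple equilibrium up
to congruence.
\end{corollary}

This follows from Theorem \ref{main} and part (2) of the next
theorem.

\begin{theorem}\label{control}
Fix any linkage and any $q_1,q_2>0$.
\begin{itemize}
\item[(1)] For every $p\in\Conv$ and every $m>0$, there are positive
charges $q_3,\dots,q_n$ with sum $m$ such that $q$ stabilizes $p$.
\item[(2)] There is a smooth map $p\mapsto(q_3,\dots,q_n)$ from
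$\Conv$ to $(0,\infty)^{n-2}$ such that $q$ stabilizes $p$ for every
$p\in\Conv$.
\end{itemize}
\end{theorem}

By (1), every strictly convex shape can be obtained by redistributing
a fixed total charge among $n-2$ joints.  This uses exactly
$n-3=\dim\Conv$ parameters.  Confining the changes to $n-3$ joints is
a different matter.

\begin{theorem}\label{number}
Let $k$ be the least size of a controlling set.
\begin{itemize}
\item[(1)] For every linkage, $n-3\leq k\leq n-2$.
\item[(2)] If $n\leq 6$, then $k=n-3$.
\item[(3)] If $n\geq 7$ and $\ell_{i-1}+\ell_i<L/2$ for all $i$, then
$k=n-2$.  In particular this holds for the equilateral $n$-gon.
\end{itemize}
\end{theorem}

The cases $n=4$ and $n=5$ go back to \cite{kps} and \cite{kpsz}.  We
deduce Theorem \ref{number} from Theorem \ref{control} and two
propositions.

\begin{proposition}\label{small}
Let $J$ be $\{2\}$, $\{2,4\}$, or $\{2,4,6\}$ according as $n$ is
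$4$, $5$, or $6$.  Fix any positive charges outside $J$.  Then every
$p\in\Conv$ is stabilized by some choice of positive charges on $J$.
\end{proposition}

\begin{proposition}\label{obstruct}
Let $n\geq 5$, and let $a,b,c$ be distinct vertices such that
$a\nsim b$ and such that $a$ and $b$ have no common neighbor except
possibly $c$.  Let $p^*\in\Mod$ be a simple, convex, counterclockwise
configuration whose straight vertices are exactly $a$ and $b$.  Fix
$q_a,q_b,q_c>0$.  Then $p^*$ has a neighborhood in which no member of
$\Conv$ is stabilized by any positive values of the remaining
charges.
\end{proposition}

\subsection{Proof of Theorem \ref{number}}

\begin{proof}
If $J$ is a controlling set, then Corollary \ref{smooth} gives a
smooth map from an open subset of $\R^{|J|}$ onto $\Conv$.  By Sard's
Theorem, $|J|\geq n-3$.  By Theorem \ref{control}, the set
$\{3,\dots,n\}$ is controlling.  This proves (1), and (2) now follows
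from Proposition \ref{small}.

For (3), suppose the charges at three vertices are fixed.  These
vertices cut the cycle into three arcs, one of which has at least
three sides since $n\geq 7$.  Let $a$ and $b$ be the ends of that
arc, and let $c$ be the third vertex.  The other route from $a$ to
$b$ passes through $c$.  So $a\nsim b$, and no vertex but $c$ can be
adjacent to both.

Merge the two bars at $a$ into a single bar, and do the same at $b$.
By hypothesis, each of the resulting $n-2$ lengths is less than
$L/2$, so they are the sides of a strictly convex polygon.  This
gives a configuration $p^*$ as in Proposition \ref{obstruct}.  The
path constructed in the proof of Theorem \ref{main}(3) shows that
$p^*$ is a limit of members of $\Conv$.  Hence a nonempty open subset
of $\Conv$ cannot be stabilized.  So a controlling set omits at most
two vertices.
\end{proof}

It remains to prove Theorem \ref{control} and the two propositions.

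\section{A Fixed Point Construction of the Charges}\label{fixed}

For $p\in\Conv$ and positive $q$, define:
\begin{equation}
r_i=q_iB_i(q)-q_{i+1}A_{i+1}(q).
\end{equation}
This is the difference between the tensions which the two ends of the
$i$th bar require of it.  By (\ref{tension}), $q$ stabilizes $p$ if
and only if all $n$ of the numbers $r_i$ vanish.

\begin{lemma}\label{three}
If at least $n-3$ of the numbers $r_i$ vanish, then all of them do.
\end{lemma}

\begin{proof}
Let $\lambda_i(x)=t_i\times(x-p_i)=t_i\times(x-p_{i+1})$.  This
affine function vanishes on the $i$th side and is positive on the
rest of the polygon.  The forces (\ref{force}) consist of opposite
pairs acting along common lines, so their total moment about any
point $x$ is zero.  By (\ref{split}):
\begin{equation}\label{moment}
0=\sum_iF_i\times(x-p_i)
=\sum_i\bigl(q_iA_i\lambda_{i-1}(x)-q_iB_i\lambda_i(x)\bigr)
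=-\sum_ir_i\lambda_i(x).
\end{equation}
Suppose $r_i=0$ for all $i$ outside three distinct indices $a,b,c$.
We can name these so that $r_br_c\geq 0$.  At the midpoint of side
$a$ we have $\lambda_a=0$ and $\lambda_b,\lambda_c>0$, so
(\ref{moment}) forces $r_b=r_c=0$.  Then $r_a=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
Let $\Delta$ be the simplex of nonnegative vectors
$x=(x_3,\dots,x_n)$ with sum $1$.  For $m\geq 0$ and $x\in\Delta$,
put $q=(q_1,q_2,mx_3,\dots,mx_n)$.  Each $i\in\{3,\dots,n\}$ has
$i\nsim 1$ or $i\nsim 2$.  Hence $A_i(q)$ and $B_i(q)$ are positive
for these $i$, even when some of the charges $mx_j$ are zero.  So
there is a unique $y$ in the relative interior of $\Delta$ with:
\begin{equation}
\frac{y_{i+1}}{y_i}=\frac{B_i(q)}{A_{i+1}(q)}
\quad\text{for $3\leq i\leq n-1$}.
\end{equation}
Write $y=\Phi(p,m,x)$.  The map
$\Phi:\Conv\times[0,\infty)\times\Delta\to\Delta$ is smooth.

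Let $m>0$.  By Brouwer's Theorem, $\Phi(p,m,\cdot)$ has a fixed
point.  The corresponding charges are positive and satisfy
$r_3=\dots=r_{n-1}=0$.  By Lemma \ref{three} they stabilize $p$.
This proves (1).

For (2), note that $\Phi(p,0,x)$ does not depend on $x$.  Since
$\Delta$ is compact, we can cover $\Conv$ by open sets $V$, each with
a number $m_V>0$, such that:
\begin{equation}\label{contract}
\|\partial_x\Phi\|\leq\tfrac12
\quad\text{on $V\times[0,m_V]\times\Delta$}.
\end{equation}
Take a smooth partition of unity $\{\chi_V\}$ subordinate to this
cover, and put $m(p)=\sum_V\chi_V(p)m_V$.  For every $p$ we have
$0<m(p)\leq m_V$ for some $V$ containing $p$.  Thus
$\Phi(p,m(p),\cdot)$ is a contraction of $\Delta$ and has a unique
fixed point $x(p)$, which lies in the relative interior.  By
(\ref{contract}) and the Implicit Function Theorem, $x(p)$ is smooth
in $p$.  The charges $q_i=m(p)x_i(p)$ for $3\leq i\leq n$ are as
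required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Fix $p$.  No two members of $J$ are adjacent, so the charges
$q_{i-1}$ and $q_{i+1}$ are fixed when $i\in J$.  Define a map $\Psi$
of $[0,\infty)^J$ by:
\begin{equation}
\Psi_i\bigl((q_j)_{j\in J}\bigr)=\frac{q_{i-1}B_{i-1}(q)}{A_i(q)}
\quad\text{for $i\in J$}.
\end{equation}
Let $S_i=1+\sum_{j\in J\setminus\{i\}}q_j$.  The form $B_{i-1}$
involves $q_{i+1}$ but not $q_i$.  So it is positive and at most a
constant times $S_i$.  The form $A_i$ involves every $q_j$ with
$j\in J\setminus\{i\}$.  It also involves a fixed charge: $q_4$ if
$n=4$, one of $q_1$ and $q_5$ if $n=5$, and $q_{i+3}$ if $n=6$.  So it
is at least a positive constant times $S_i$.

Thus $\Psi$ is continuous and takes values in $(0,K]^J$ for some $K$.
By Brouwer's Theorem it has a fixed point in $[0,K]^J$, whose
coordinates are then positive.  At this point $r_{i-1}=0$ for all
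$i\in J$.  As $|J|=n-3$, Lemma \ref{three} finishes the proof.
\end{proof}

\section{An Obstruction to Control with Three Fixed Charges}
\label{obs}

The idea behind Proposition \ref{obstruct} is as follows.  A vertex
of fixed charge can be held nearly straight only by a large tension.
On the other hand, the corner $c$ would give way under a large
tension, because its charge is fixed too.  The only way out is for
the two neighbors of a nearly straight vertex to repel each other far
more strongly than they repel anything else.  We will see that this
cannot account for both $a$ and $b$.

\begin{proof}[Proof of Proposition \ref{obstruct}]
Suppose there is a sequence of configurations $p\in\Conv$ tending to
$p^*$, each stabilized by positive charges $q$ with the given values
at $a,b,c$.  We suppress the index of the sequence.  The letters $C$
and $\epsilon$ denote positive constants which are independent of
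this index and may change from line to line.  Put:
\begin{equation}
Q=\sum_jq_j,\qquad N_i=\sum_{j\nsim i}q_j.
\end{equation}
The vertices of $p^*$ are distinct, so
$\epsilon q_iq_j\leq w_{ij}\leq Cq_iq_j$ for every diagonal.  Call
the diagonals $\{a-1,a+1\}$ and $\{b-1,b+1\}$ \emph{exceptional}.

\smallskip
\textbf{Claim.}  \emph{If the diagonal $\{j,k\}$ contains $c$, or is
not exceptional, then:}
\begin{equation}\label{product}
q_jq_k\leq CQ.
\end{equation}

If the diagonal contains $c$, this is clear.  For the others, number
the vertices so that $c=n$.  Given $i$ with $1<i<n-1$, we open the
chain $p_1,\dots,p_{n-1}$ at its $i$th joint.  That is, we put:
\begin{equation}
v_j=\begin{cases}0&1\leq j\leq i,\\
R(p_j-p_i)&i<j\leq n-1,\end{cases}
\end{equation}
where $R$ is the clockwise rotation by a right angle.  There is a
unique $v_n$ which makes $v$ a flex, determined by
$t_{n-1}\cdot(v_n-v_{n-1})=t_n\cdot(v_1-v_n)=0$.  Since $c$ is a
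corner of $p^*$, we have $|v_n|\leq C$.  For $1\leq j<i<k\leq n-1$:
\begin{equation}
(p_k-p_j)\cdot(v_k-v_j)=(p_i-p_j)\times(p_k-p_i)>0.
\end{equation}
For all other pairs in $\{1,\dots,n-1\}$ the left side is zero.  The
diagonals containing $c$ contribute at most $CQ$ in absolute value to
(\ref{work}).  Since $p$ is an equilibrium, we conclude that:
\begin{equation}\label{hinge}
\sum_{1\leq j<i<k\leq n-1}w_{jk}\,(p_i-p_j)\times(p_k-p_i)\leq CQ.
\end{equation}
Now let $\{j,k\}$ be a nonexceptional diagonal with $j<k<n$, and take
$i=j+1$.  The only collinear triples of vertices of $p^*$ are
$\{a-1,a,a+1\}$ and $\{b-1,b,b+1\}$, and the only diagonals contained
in these are the exceptional ones.  So the coefficient of $w_{jk}$ in
(\ref{hinge}) has a positive limit.  This proves the claim.

\smallskip
Every vertex $j\ne c$ satisfies $j\nsim a$ or $j\nsim b$.  Since also
$Q\geq q_a+q_c$, we have:
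\begin{equation}
N_a+N_b\geq Q-q_c\geq\frac{q_a}{q_a+q_c}\,Q.
\end{equation}
The hypotheses are symmetric in $a$ and $b$, so after passing to a
subsequence we may assume:
\begin{equation}\label{heavy}
N_a\geq\epsilon Q.
\end{equation}
Let $\theta$ be the exterior angle of $p$ at $a$, so that
$\theta\to 0$.  Taking the determinant of (\ref{balance}) at $a$ with
$t_a$ gives:
\begin{equation}
T_{a-1}\sin\theta=F_a\times t_a
=\sum_{j\nsim a}w_{aj}\;t_a\times(p_j-p_a).
\end{equation}
Here $t_a\times(p_j-p_a)$ is the distance from $p_j$ to the line of
side $a$.  It has a positive limit for each $j\nsim a$, because $a-1$
and $a+1$ are corners of $p^*$.  By (\ref{heavy}) the right side is
at least $\epsilon Q$, and so:
\begin{equation}\label{large}
T_{a-1}/Q\to\infty.
\end{equation}

We now compute the same tension from the other end of the bar.  As
$a-1$ is a corner of $p^*$, the coefficients $\beta_{a-1,j}$ in
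(\ref{coef}) stay bounded.  Every diagonal at $a-1$ other than
$\{a-1,a+1\}$ is covered by the claim.  Indeed, if $\{b-1,b+1\}$
contains $a-1$, then $a-1$ is a common neighbor of $a$ and $b$ and
thus equals $c$.  Hence by (\ref{tension}):
\begin{equation}
T_{a-1}=q_{a-1}B_{a-1}\leq Cq_{a-1}q_{a+1}+CQ.
\end{equation}
With (\ref{large}), this gives $q_{a-1}q_{a+1}/Q\to\infty$.  Each
charge is at most $Q$, so:
\begin{equation}\label{both}
q_{a-1}\to\infty\quad\text{and}\quad q_{a+1}\to\infty.
\end{equation}
In particular neither neighbor of $a$ is $c$, and therefore neither
is a neighbor of $b$.

By (\ref{heavy}), along a further subsequence there is a fixed
$j\nsim a$ with $q_j\geq\epsilon Q$.  Since $n\geq 5$, there is an
$a'\in\{a-1,a+1\}$ with $j\nsim a'$.  The diagonal $\{j,a'\}$ is not
exceptional, because $j\ne a\pm1$ and $a'\ne b\pm1$.  Now
(\ref{product}) shows that $q_{a'}$ is bounded, contradicting
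(\ref{both}).
\end{proof}

\section{Open Problems}

For pentagons, the two controlling charges are uniquely determined by
the configuration \cite{kpsz}.  Our smooth control in Theorem
\ref{control}(2) uses $n-2$ charges.  Where we use only $n-3$
parameters, we have proved that stabilizing charges exist, but not
that they are unique or can be chosen continuously.

\begin{problem}
For a hexagon, are the three charges of Proposition \ref{small}
unique?  For general $n$, are the charges of Theorem
\ref{control}(1) unique for each $m$?
\end{problem}

Theorem \ref{number} leaves two possible values when some bars are
very long.

\begin{problem}
Among the linkages with $n\geq 7$ and $\ell_{i-1}+\ell_i\geq L/2$ for
some $i$, which have a controlling set of size $n-3$?
\end{problem}

\end{document}
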